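\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\rem}[1]{\{#1\}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Nearly Gorenstein polytopes, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hall, K\"olbl, Matsushita and Miyashita proved that a nearly Gorenstein polytope is the Minkowski sum of its floor and remainder polytopes, and that any lattice polytope with this decomposition has nearly Gorenstein large dilates. We give a short proof which rests on Carath\'eodory's theorem and the pigeonhole principle. A small change shows that, in dimension $d$, every dilation factor greater than $d$ works. We also recover their structure theorems, including the characterisation of nearly Gorenstein $(0,1)$-polytopes, directly from the facet inequalities.
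\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and a lattice polytope $P\subset\RR^d$ of dimension $d\ge1$. The lattice points of the cone over $P\times\{1\}$ form a semigroup, whose algebra over $\kk$ is the \emph{Ehrhart ring} $A(P)$. This ring is always Cohen--Macaulay. Following Herzog, Hibi and Stamate \cite{HHS}, it is called \emph{nearly Gorenstein} when the trace of its canonical module contains its graded maximal ideal. We call $P$ Gorenstein or nearly Gorenstein when $A(P)$ is.

Hall, K\"olbl, Matsushita and Miyashita \cite{HKMM} related this property to the shape of $P$. To state their results, write
\[
P=\{x\in\RR^d : n_F(x)\ge -h_F \text{ for every facet } F\},
\]
with primitive integral linear forms $n_F$ and integers $h_F$. Let $a=a_P$ be the \emph{codegree}, the least positive integer for which $aP$ has an interior lattice point. The \emph{floor polytope} of $aP$ and the \emph{remainder polytope} of $P$ are
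\begin{align*}
\floor{aP}&=\conv\{x\in\ZZ^d : n_F(x)\ge 1-ah_F \text{ for all } F\},\\
\rem{P}&=\conv\{x\in\ZZ^d : n_F(x)\ge (a-1)h_F-1 \text{ for all } F\}.
\end{align*}

In Section~\ref{sec:prelim}, we recall how the trace is read off from lattice points. In Section~\ref{sec:nearly}, we prove the main theorem \cite[Theorem 1.1]{HKMM}, where part (2) is stated with a threshold depending on $P$.

\begin{theorem}[Proposition~\ref{prop:nec}, Theorem~\ref{thm:suf} and Proposition~\ref{prop:bound}]\label{thm:main}
Let $P$ be a lattice polytope of dimension $d$ and codegree $a$.
\begin{enumerate}
\item Every nearly Gorenstein $P$ satisfies $P=\floor{aP}+\rem{P}$.
\item If $P=\floor{aP}+\rem{P}$, then $kP$ is nearly Gorenstein for all sufficiently large $k$. In fact, $k\ge d+1$ suffices.
\end{enumerate}
\end{theorem}

The difficulty lies in (2), of which we know two earlier proofs. The original one computes the floor polytopes of the dilates and compares normal fans and edge lengths. It then applies a theorem of Haase and Hofmann \cite{HH} on lattice points in Minkowski sums, together with the integer decomposition property of large dilates \cite{BGT}.

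The second proof, due to Miyashita \cite{M1}, is the closest to ours. It translates the Minkowski decomposition into a condition on the radical of the ideal generated by the linear part of the trace. It then applies a general theorem on Veronese subalgebras of semi-standard graded domains \cite[Theorem 1.2(2)]{M1}. That theorem passes through a transfer result for traces, the Goto--Watanabe formula \cite{GW}, and finite generation over the subalgebra generated in degree one.

We borrow one idea from the transfer result (\cite[Theorem 3.4]{M1}; see also \cite[Proposition 3.1]{M2}): the degrees of the two factors of a trace element can be corrected by elements of degree one. Our observation is that, for a polytope, copies of a single vertex do this job, and the pigeonhole principle finds the vertex. Part (2) then becomes the identity \eqref{eq:key}, and none of the results just listed is needed. This gives the threshold $a(d+1)$, and a rounding argument lowers it to $d+1$. For polytopes with the integer decomposition property, the latter bound can also be deduced from \cite[Theorem 1.2(1)]{M1}; we are not aware of an earlier statement of it in general.

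We close Section~\ref{sec:nearly} with short proofs of \cite[Theorems 1.2 and 1.3]{HKMM}, which describe the two summands and the facet normals of $P$.

In Section~\ref{sec:01}, we turn to the remaining main result, \cite[Theorem 1.4]{HKMM}. Recall that $P$ is \emph{IDP} if each lattice point of $kP$ is a sum of $k$ lattice points of $P$, for all $k\ge1$.

\begin{theorem}[Theorem~\ref{thm:01}]
An IDP $(0,1)$-polytope is nearly Gorenstein exactly when, up to the order of the coordinates, it is a product of Gorenstein $(0,1)$-polytopes whose codegrees pairwise differ by at most one.
\end{theorem}

The proof in \cite{HKMM} splits the polytope into indecomposable factors and uses the theory of traces of Segre products from \cite{HMP}. We show instead that the floor and remainder polytopes are themselves the required factors. So two factors are enough, and necessity holds without the IDP hypothesis.

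\section{Preliminaries and an auxiliary lemma}\label{sec:prelim}

\subsection{The trace of the canonical module}
Let $R$ be a positively graded Cohen--Macaulay domain, finitely generated over $R_0=\kk$, and let $\omega\subseteq R$ be a canonical ideal. The trace $\tr(\omega)$ is the sum of the images of all $R$-linear maps $\omega\to R$. We use two basic facts \cite[Lemmas 1.1 and 2.1]{HHS}. First, $\tr(\omega)=\omega\cdot\omega^{-1}$, where $\omega^{-1}$ consists of the fractions $f$ with $f\omega\subseteq R$. Second, $R$ is Gorenstein if and only if $\tr(\omega)=R$.

\subsection{Lattice points in the cone over a polytope}
A polytope which is not full-dimensional is always considered inside its affine span, with the induced lattice. A point counts as Gorenstein of codegree $1$.

For $(x,j)\in\RR^d\times\RR$, put $\deg(x,j)=j$ and $\ell_F(x,j)=n_F(x)+jh_F$. Define
\begin{align*}
S^{+}&=\{z\in\ZZ^{d+1} : \ell_F(z)\ge 1 \text{ for all } F\},\\
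S&=\{z\in\ZZ^{d+1} : \ell_F(z)\ge 0 \text{ for all } F\},\\
S^{-}&=\{z\in\ZZ^{d+1} : \ell_F(z)\ge -1 \text{ for all } F\}.
\end{align*}
Adding inequalities gives $S+S^{\pm}\subseteq S^{\pm}$ and $S^++S^-\subseteq S$. The set $S$ consists of the lattice points of the cone spanned by the \emph{lifted vertices} $(x,1)$, where $x$ is a vertex of $P$. In particular, $0$ is its only element of degree at most $0$. The set $S^+$ consists of the interior lattice points of this cone, so its least degree is $a$.

By the theorem of Danilov and Stanley \cite[Theorem 6.3.5]{BH}, the monomials with exponents in $S^+$ span a canonical ideal $\omega$ of $A(P)=\kk[S]$. This leads to the following known criterion (see \cite[Section 4]{HMP} and \cite[Proposition 3.2]{HKMM}). We include the proof.

\begin{lemma}\label{lem:crit}
\leavevmode
\begin{enumerate}
\item For $k\ge1$, the polytope $kP$ is nearly Gorenstein if and only if every nonzero $z\in S$ of degree divisible by $k$ is the sum of an element of $S^+$ and an element of $S^-$ whose degrees are divisible by $k$.
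\item $P$ is Gorenstein if and only if some $c\in\ZZ^{d+1}$ has $\ell_F(c)=1$ for all $F$. In that case $\deg c=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\omega$ is a monomial ideal, $\omega^{-1}$ is spanned by the Laurent monomials whose exponents $q$ satisfy $q+S^+\subseteq S$. This condition means $q\in S^-$, because each $\ell_F$ takes the value $1$ on $S^+$: choose a lattice point with $\ell_F=1$, and add a large multiple of the sum of the lifted vertices of $F$. Hence the monomials of $\tr(\omega)$ are those with exponents in $S^++S^-$.

This proves (1) for $k=1$. The polytope $kP$ has normals $n_F$ and heights $kh_F$. So $(x,j)\mapsto(x,kj)$ identifies its three sets with the elements of $S^+$, $S$ and $S^-$ of degree divisible by $k$, and (1) follows.

Finally, $0\in S^++S^-$ if and only if some $c\in S^+$ has $-c\in S^-$, that is, $\ell_F(c)=1$ for all $F$. Then $S^+=c+S$, so $\deg c=a$.
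\end{proof}

\section{Nearly Gorenstein polytopes and their dilates}\label{sec:nearly}

Let $U$ be the set of elements of $S^+$ of degree $a$, and let $W$ be the set of elements of $S^-$ of degree $1-a$. Their convex hulls are $\floor{aP}\times\{a\}$ and $\rem{P}\times\{1-a\}$, and $U+W\subseteq P\times\{1\}$. A subset of a polytope has the whole polytope as its convex hull exactly when it contains all the vertices. Therefore
\begin{equation}\label{eq:vertex}
P=\floor{aP}+\rem{P}\quad\Longleftrightarrow\quad\text{every lifted vertex lies in } U+W.
\end{equation}
An algebraic form of this remark appears in \cite[Proposition 4.1]{M1}.

\subsection{The necessary condition}
The argument for this half is in substance that of \cite{HKMM}.

\begin{proposition}\label{prop:nec}
Every nearly Gorenstein $P$ satisfies $P=\floor{aP}+\rem{P}$.
\end{proposition}

\begin{proof}
Let $v$ be a lifted vertex. By Lemma~\ref{lem:crit}, $v=p+q$ with $p\in S^+$ and $q\in S^-$. If $\deg p=a$, then $v\in U+W$. Otherwise $\deg q\le -a$. Pick $u\in U$. Then $u+q\in S$ has degree at most $0$, so $u+q=0$, and $v=u+(v+q)\in U+W$. Now apply \eqref{eq:vertex}.
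\end{proof}

\subsection{The sufficient condition}
The next theorem completes the proof of \cite[Theorem 1.1]{HKMM}.

\begin{theorem}\label{thm:suf}
If $P=\floor{aP}+\rem{P}$, then $kP$ is nearly Gorenstein for every $k\ge a(d+1)$.
\end{theorem}

\begin{proof}
Let $z\in S$ be nonzero, of degree divisible by $k$. By Carath\'eodory's theorem, $z$ is a nonnegative combination of $d+1$ lifted vertices. The coefficients sum to $\deg z\ge a(d+1)$, so one of these vertices, say $v$, has coefficient at least $a$. Thus $z-av\in S$. By \eqref{eq:vertex}, $v=p+q$ with $p\in U$ and $q\in W$. Then
\begin{equation}\label{eq:key}
z=\bigl(p+(z-av)\bigr)+\bigl(q+(a-1)v\bigr).
\end{equation}
The first summand lies in $S^+$ and has the same degree as $z$. The second lies in $S^-$ and has degree $0$. Lemma~\ref{lem:crit} finishes the proof.
\end{proof}

To lower the threshold, we allow the $a$ vertices removed from $z$ to differ. They are found by the classical device of reflecting a point in the parallelepiped of a simplicial cone; compare the related degree bound in \cite[Lemma 2.3]{HM}.

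\begin{proposition}\label{prop:bound}
If $P=\floor{aP}+\rem{P}$, then $kP$ is nearly Gorenstein for every $k\ge d+1$.
\end{proposition}

\begin{proof}
Let $z\in S$ be nonzero, of degree divisible by $k$. Write $z=\sum_{i=0}^d\lambda_iv_i$ with $\lambda_i\ge0$ and linearly independent lifted vertices $v_i$. Let $m_i$ be the integer part of $\lambda_i$. The lattice point $\sum_i(m_i+1)v_i-z$ is a strictly positive combination of the $v_i$, so it lies in $S^+$ and has degree at least $a$. Hence
\[
\textstyle\sum_i m_i\ \ge\ a+\deg z-(d+1)\ \ge\ a.
\]
So $z=y+w_1+\dots+w_a$ with $y\in S$ and lifted vertices $w_j$. Write $w_1=p+q$ with $p\in U$ and $q\in W$, and use $z=(p+y)+(q+w_2+\dots+w_a)$ in place of \eqref{eq:key}.
\end{proof}

The threshold $d+1$ cannot in general be replaced by $d-2$.

\begin{example}
Let $d=2m\ge4$, and let $e_0,\dots,e_d$ be the standard basis of $\RR^{d+1}$. Put $g=(e_1+\dots+e_d)/m$, and grade the lattice $\ZZ^{d+1}+\ZZ g$ by the sum of the coordinates, so that $\deg g=2$. Let $P=\conv\{e_0,\dots,e_d\}$, regarded in the affine lattice of points of degree $1$. The forms $\ell_F$ are $z_0,mz_1,\dots,mz_d$, and all equal $1$ at $c=e_0+g$. So $P$ is Gorenstein of codegree $3$, and $P=\floor{3P}+\rem{P}$ by Proposition~\ref{prop:nec}.

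The point $z=(m-1)g$ has degree $d-2$. Suppose that $z=p+q$ with $p\in S^+$ and $q\in S^-$. Then $p-c$ and $q+c$ lie in $S$ and sum to $z$. All coordinates of $q+c$ therefore lie in $[0,1)$, which makes it an integer multiple of $g$. So $\deg q$ is odd, and $(d-2)P$ is not nearly Gorenstein by Lemma~\ref{lem:crit}.
\end{example}

\subsection{The two summands and the facet normals}
The next two results are \cite[Theorems 1.2 and 1.3]{HKMM}, and the proofs condense the arguments given there. The minimum of a linear form is additive under Minkowski sums. This gives the cancellation law: for nonempty compact convex sets, $X+Z\subseteq Y+Z$ implies $X\subseteq Y$.

\begin{theorem}\label{thm:summands}
Suppose that $P=\floor{aP}+\rem{P}$. Then
\begin{align*}
\floor{aP}&=\{x\in\RR^d : n_F(x)\ge 1-ah_F \text{ for all } F\},\\
\rem{P}&=\{x\in\RR^d : n_F(x)\ge (a-1)h_F-1 \text{ for all } F\},
\end{align*}
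and each of these inequalities is attained. Moreover, $Q=\{x\in\RR^d : n_F(x)\ge-1 \text{ for all } F\}$ is reflexive, that is, $Q$ and its polar $Q^*$ are lattice polytopes. In particular, $\rem{P}$ is reflexive when $P$ has an interior lattice point.
\end{theorem}

\begin{proof}
Put $B=\floor{aP}$ and $D=\rem{P}$, and call the right-hand sides $B'\supseteq B$ and $D'\supseteq D$. The two lower bounds on $n_F$ sum to $-h_F$, which is the minimum of $n_F$ on $B+D$. So both are attained. Also, $B'+D$ and $B+D'$ lie in $P=B+D$, and cancellation gives $B'=B$ and $D'=D$.

Adding inequalities gives $D+(a-1)P\subseteq Q$ and $B+Q\subseteq aP=B+D+(a-1)P$. By cancellation, $Q=D+(a-1)P$, which is a lattice polytope. Its polar is the convex hull of the $n_F$, so $Q$ is reflexive. If $a=1$, then $Q=D$.
\end{proof}

\begin{theorem}\label{thm:normals}
For every nearly Gorenstein $P$, there are a reflexive polytope $Q$ and integers $h_n$ such that $P$ is cut out by the inequalities $n(x)\ge-h_n$, where $n$ runs over the boundary lattice points of $Q^*$. The inequalities indexed by vertices of $Q^*$ are irredundant. The number of facets of $P$ is bounded in terms of $d$ alone.
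\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nec}, Theorem~\ref{thm:summands} applies. Take $Q$ as there, and put $h_n=-\min_{x\in P}n(x)$. The origin is the only interior lattice point of the reflexive polytope $Q^*=\conv\{n_F\}$. So every $n_F$ lies on its boundary, and the stated inequalities cut out $P$. Each vertex of $Q^*$ is some $n_F$. Its inequality is the only one in the list that defines $F$, since a ray from the origin meets $\partial Q^*$ once. Finally, up to lattice equivalence, only finitely many $d$-dimensional lattice polytopes have exactly one interior lattice point \cite{LZ}. This bounds the number of lattice points of $Q^*$.
\end{proof}

\section{The case of $(0,1)$-polytopes}\label{sec:01}

The lattice in the affine span of a product $P_1\times\dots\times P_s$ is the product of the lattices in the affine spans of the factors. We may thus choose lattice coordinates in which every factor is full-dimensional. The facet inequalities of the product are then those of the factors taken together.

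\begin{theorem}\label{thm:01}
For a $(0,1)$-polytope $P$ of positive dimension, consider the following conditions.
\begin{enumerate}
\item $P$ is nearly Gorenstein.
\item $P=\floor{aP}+\rem{P}$.
\item Up to the order of the coordinates, $P=P_1\times\dots\times P_s$, where the $P_i$ are Gorenstein $(0,1)$-polytopes whose codegrees pairwise differ by at most one.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$, and one can take $s\le2$ in $(3)$. If $P$ is IDP, all three are equivalent.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Proposition~\ref{prop:nec}.

Assume (2). In each coordinate direction of the cube, the widths of $\floor{aP}$ and $\rem{P}$ are nonnegative integers with sum at most $1$. So every coordinate is constant on one of the two summands (as in \cite[Lemma 4.1]{HKMM}). After reordering, $P=P_1\times P_2$ for $(0,1)$-polytopes $P_1$ and $P_2$, and the summands are lattice translates of the factors. In lattice coordinates as above, there are therefore lattice points $c_1$ and $c_2$ with
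\[
\floor{aP}=(P_1+c_1)\times\{c_2\},\qquad \rem{P}=\{-c_1\}\times(P_2-c_2).
\]
For a facet $F$ of $P_1$, the form $n_F$ is constant on $\rem{P}$. For a facet $F$ of $P_2$, it is constant on $\floor{aP}$. The inequalities of Theorem~\ref{thm:summands} are attained, so
\[
n_F(c_1)+(a-1)h_F=1 \quad\text{and}\quad n_F(c_2)+ah_F=1,
\]
respectively. If neither factor is a point, Lemma~\ref{lem:crit}(2) shows that $P_1$ and $P_2$ are Gorenstein of codegrees $a-1$ and $a$. If one is a point, the same lemma shows that the other is Gorenstein, and hence so is $P$. This proves (3) with $s\le2$.

Assume (3), and discard any factors that are points. Let $(c_i,a_i)$ be the point given by Lemma~\ref{lem:crit}(2) for $P_i$. Put $b=\max_i a_i$ and $\varepsilon_i=b-a_i\in\{0,1\}$. Given $z=(x_1,\dots,x_s,1)\in S$, with $x_i\in P_i$, set
\[
p=(c_1+\varepsilon_1x_1,\ \dots,\ c_s+\varepsilon_sx_s,\ b).
\]
For a facet $F$ of $P_i$, we have $\ell_F(p)=1+\varepsilon_i\ell_F(z)$, which lies between $1$ and $1+\ell_F(z)$. Hence $p\in S^+$ and $z-p\in S^-$. In particular $a\le b$. Projecting to the factors gives $a\ge b$, so $z\in U+W$, and (2) follows from \eqref{eq:vertex}.

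If $P$ is also IDP, every nonzero element of $S$ is such a point $z$ plus an element of $S$. It therefore lies in $S^++S^-$, and (1) follows from Lemma~\ref{lem:crit}.
\end{proof}

\end{document}
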